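\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}

\begin{document}

\title{Inverses of diagonally dominant matrices with small or missing entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hillar, Lin and Wibisono bounded the $\infty$-norm of the inverse of a symmetric, diagonally dominant positive matrix in terms of its smallest entry. We prove a bound that needs neither symmetry nor positivity of all entries. It suffices that the $n\times n$ matrix be dominant by rows and by columns, and that every row and column contain $d>n/2$ off-diagonal entries that are at least $\ell>0$. The bound equals theirs at $d=n-1$, it is within $3.5\%$ of optimal for every $d$, and the range of $d$ cannot be enlarged. For symmetric dominant matrices with an arbitrary pattern we prove $\|J^{-1}\|_\infty\le C_n\|J^{-1}\|_2$ with the best possible constant $C_n=\sum_{j\le n}(\sqrt j-\sqrt{j-1})^2$, together with a refinement for every $d\ge1$. We also settle their conjectured lower bound for $\|J^{-1}\|_\infty$.
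\end{abstract}

\section{Introduction}

Call a real $n\times n$ matrix $J$ \emph{dominant} if
\[
\Delta_i(J):=J_{ii}-\sum_{j\ne i}|J_{ij}|\ge0\qquad\text{for } i=1,\dots,n,
\]
and \emph{doubly dominant} if $J$ and $J^\top$ are both dominant. Every symmetric dominant matrix is doubly dominant. We write $|\cdot|_p$ for vector norms, $\|\cdot\|_p$ for the induced matrix norms, and $\ones$ for the all-ones vector.

Varah's inequality \cite{Varah} bounds $\|J^{-1}\|_\infty$ by $1/\min_i\Delta_i(J)$, and so says nothing once some $\Delta_i(J)$ vanishes. Hillar, Lin and Wibisono \cite[Theorem 1.1]{HLW} showed that positive off-diagonal entries can take the place of strict dominance. If $n\ge3$ and $J$ is symmetric and dominant with all $J_{ij}\ge\ell>0$, then
\begin{equation}\label{eq:HLW}
\|J^{-1}\|_\infty\le\frac{3n-4}{2\ell(n-1)(n-2)},
\end{equation}
with equality only for $J=\ell S$, where $S=(n-2)I+\ones\ones^\top$. The largest entry of $J$ plays no role, which makes \eqref{eq:HLW} useful for estimation in random graph models \cite{HW}. However, a single small entry spoils the bound.

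We know of no later improvement of \eqref{eq:HLW}. The nearest results concern other classes of matrices. Yan \cite{Yan} approximates $J^{-1}$ entrywise when the entries of $J$ are bounded on both sides. Gao, Isaev and McKay \cite[Appendix A]{GIM} treat weighted signless Laplacians under assumptions on degrees and common neighbours. Isaev, Iyer and McKay \cite[Lemma 29]{IIM} treat ordinary Laplacians in terms of the maximum degree and the Cheeger constant.

Our first theorem allows almost half of the entries in each row to be small, zero or negative, and it does not assume symmetry. For integers $n\ge3$ and $n/2<d\le n-1$, put
\[
\beta=\frac{4d-n}{2d(2d-n)},\qquad
\rho=\min\left\{\frac{n-1-d}{4n(d-1)},\ \frac{(n-d)^2}{4d^2(2d-n)}\right\}.
\]

\begin{theorem}\label{thm:main}
Let $J$ be a doubly dominant $n\times n$ matrix in which every row and every column has at least $d>n/2$ off-diagonal entries $\ge\ell>0$. Then $J$ is invertible and
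\[
\|J^{-1}\|_\infty\le\frac{\beta+\rho}{\ell}.
\]
For $d=n-1$ the right side is that of \eqref{eq:HLW}, and equality holds if and only if $J=\ell S$.
\end{theorem}

\begin{remark}
The condition $d>n/2$ is necessary, because the signless Laplacian (degree matrix plus adjacency matrix) of $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ is singular. Dominance by columns cannot be dropped either, by the example in \cite[Remark 1.2]{HLW}. \qed
\end{remark}

\begin{example}
Let $J$ have all $\Delta_i(J)=0$ and all off-diagonal entries equal to $1$, except that $J_{12}=J_{21}=\varepsilon\in(0,1)$. Then \eqref{eq:HLW} gives roughly $3/(2\varepsilon n)$. Theorem \ref{thm:main} with $d=n-2$ gives $3/(2n)+O(n^{-2})$, uniformly in $\varepsilon$. \qed
\end{example}

Let $\Phi(n,d)$ be the smallest constant that can replace $\beta+\rho$ in Theorem \ref{thm:main}. The natural guess is $\Phi(n,d)=\beta$, since this is true for unweighted graphs. The guess turns out to be false, and the correction $\rho$ is asymptotically exact when $1\ll n-d\ll n$.

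\begin{theorem}\label{thm:sharp}
Let $n\ge3$ and $n/2<d\le n-1$.
\begin{enumerate}[\bf(a)]
\item We have $\beta\le\Phi(n,d)\le\beta+\rho<\frac{30}{29}\beta$.
\item If $n-d\to\infty$ and $n-d=o(n)$, then
\[
\Phi(n,d)=\beta+(1+o(1))\frac{(n-d)^2}{4n^3}.
\]
\item If $J$ is dominant, its off-diagonal entries lie in $[0,\ell]$, and they sum to at least $d\ell$ in each row, then $\|J^{-1}\|_\infty\le\beta/\ell$. This bound is attained.
\end{enumerate}
\end{theorem}

We do not determine $\Phi(n,d)$ exactly when $d<n-1$.

For $d\le n/2$ a bound must involve some measure of nonsingularity, and we use the smallest eigenvalue $\lambda=1/\|J^{-1}\|_2$ of a symmetric $J$. The general inequality $\|J^{-1}\|_\infty\le\sqrt n/\lambda$ is the point of comparison in \cite{HLW}. A standard semigroup argument does better: integrating $\|e^{-tJ}\|_\infty\le\min(1,\sqrt n\,e^{-\lambda t})$ replaces $\sqrt n$ by $1+\frac12\log n$. Vogt \cite{Vogt} used this approach to find the correct leading term for the analogous ratio on Euclidean domains of large dimension. For matrices we find the exact constant in every dimension. Let
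\[
C_n=\sum_{j=1}^n\bigl(\sqrt j-\sqrt{j-1}\bigr)^2\le1+\tfrac14\log n .
\]

\begin{theorem}\label{thm:spectral}
Let $J$ be a symmetric dominant $n\times n$ matrix with smallest eigenvalue $\lambda>0$.
\begin{enumerate}[\bf(a)]
\item We have $\|J^{-1}\|_\infty\le C_n/\lambda$. For every $n$, some nonnegative matrix attains equality.
\item If every row has at least $d\ge1$ off-diagonal entries of absolute value $\ge\ell>0$, then
\[
\|J^{-1}\|_\infty\le\frac1{\ell d}+\frac1\lambda\Bigl(1+\frac14\log\frac nd\Bigr).
\]
Whenever $2d$ divides $n$, and for all $\ell,\lambda>0$, there is such a matrix with $\|J^{-1}\|_\infty\ge\frac1\lambda\bigl(1+\frac14\log\frac n{4d}\bigr)$.
\end{enumerate}
\end{theorem}

Our last result goes in the opposite direction. Write $S(a,m)=aI+m\ones\ones^\top$. Conjecture 8.1 of \cite{HLW} proposes that $S(a,m)$ minimizes $\|J^{-1}\|_\infty$ when the off-diagonal entries and the $\Delta_i(J)$ are bounded above. We prove this, and for each row separately.

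\begin{theorem}\label{thm:lower}
Let $n\ge3$, $m>0$, $\delta\ge0$ and $a=(n-2)m+\delta$. Let $J$ be symmetric and invertible, with $0\le J_{ij}\le m$ for $i\ne j$ and $0\le\Delta_i(J)\le\delta$ for all $i$. Then for every $i$,
\[
\sum_{j=1}^n\bigl|(J^{-1})_{ij}\bigr|\ge\|S(a,m)^{-1}\|_\infty=\frac{a+2m(n-1)}{a(a+mn)}.
\]
Moreover, $\|J^{-1}\|_\infty=\|S(a,m)^{-1}\|_\infty$ only if $J=S(a,m)$.
\end{theorem}

\begin{remark}
These hypotheses are the ones described just before the conjecture in \cite{HLW}. Its displayed statement assumes only dominance and $0<J\le S(a,m)$ entrywise, and in that form it is false. The matrix $J=S(a+m-\varepsilon,\varepsilon)$ has $\|J^{-1}\|_\infty\to1/(a+m)<\|S(a,m)^{-1}\|_\infty$ as $\varepsilon\to0$. \qed
\end{remark}

The proof of \eqref{eq:HLW} in \cite{HLW} optimizes over matrices. We instead fix the matrix, take a vector $x$ with $|Jx|_\infty\le1$, and pair $Jx$ with monotone functions of $x$. Section \ref{sec:app} gives applications, and Section \ref{sec:layers} contains the positivity property behind this method. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:sharp}, \ref{thm:spectral} and \ref{thm:lower} in Sections \ref{sec:sharp}, \ref{sec:spectral} and \ref{sec:lower}. Section \ref{sec:open} lists what remains open.

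\section{Applications}\label{sec:app}

Let $\kappa_p(J)=\|J\|_p\|J^{-1}\|_p$. A symmetric dominant matrix has $\|J\|_\infty\le2\max_iJ_{ii}\le2\|J\|_2$, so Theorem \ref{thm:spectral} compares its two condition numbers.

\begin{corollary}
If $J$ is symmetric, dominant and invertible, then $\kappa_\infty(J)\le(2+\frac12\log n)\,\kappa_2(J)$.
\end{corollary}

Next we extend the stability estimate \cite[Theorem 2.2]{HLW} to systems in which only some pairs of variables interact. Let $G$ be a graph on $\{1,\dots,n\}$ with minimum degree $d\ge1$ and no bipartite component. Its signless Laplacian $Q_G$ then has smallest eigenvalue $\mu>0$. On a convex open set $U\subseteq\R^n$, define
\[
F_i(x)=\sum_{j:\,ij\in E(G)}g_{ij}(x_i+x_j),\qquad i=1,\dots,n,
\]
where the $g_{ij}=g_{ji}$ are continuously differentiable and $g_{ij}'(x_i+x_j)\ge\ell>0$ on $U$.

\begin{theorem}\label{thm:maps}
For all $x,y\in U$,
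\[
|x-y|_\infty\le\frac K\ell\,|F(x)-F(y)|_\infty,\qquad K=\frac1d+\frac{1+\frac14\log(n/d)}{\mu}.
\]
If $d>n/2$, one may also take $K=\beta+\rho$.
\end{theorem}

\begin{proof}
As in \cite{HLW}, write $F(x)-F(y)=\bar J(x-y)$, where $\bar J$ is the average of the Jacobian over the segment from $y$ to $x$. This matrix is the signless Laplacian of $G$ with edge weights at least $\ell$. It is therefore symmetric and dominant, and $\bar J-\ell Q_G$ is positive semidefinite. Now apply Theorem \ref{thm:spectral}(b) with $\lambda\ge\ell\mu$, or Theorem \ref{thm:main}.
\end{proof}

For $g_{ij}(z)=e^z/(1+e^z)$, the map $F$ gives the expected degrees in the model of \cite{CDS} when only the pairs in $G$ are observed. Theorem \ref{thm:maps} thus turns a bound on the error in the degrees into a bound on the error in the parameters, as long as both parameter vectors lie in $U$.

\section{Layer Decomposition of a Vector}\label{sec:layers}

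A matrix $J$ is invertible with $\|J^{-1}\|_\infty\le K$ exactly when $|Jx|_\infty\le1$ implies $|x|_\infty\le K$. We study such vectors $x$ through their level sets.

Given $x\in\R^n$, relabel the indices so that $|x_1|\ge\dots\ge|x_n|$. Choose $\epsilon_i\in\{\pm1\}$ with $x_i=\epsilon_i|x_i|$, and set $x_{n+1}=0$. With $e_1,\dots,e_n$ the standard basis,
\[
x=\sum_{j=1}^nc_j\phi_j,\qquad\text{where}\quad\phi_j=\sum_{i\le j}\epsilon_ie_i,\quad c_j=|x_j|-|x_{j+1}|\ge0 .
\]
For $0<\tau\le\infty$, let $\tilde t=\max(-\tau,\min(t,\tau))$ be the truncation of $t\in\R$ at level $\tau$. We truncate vectors entrywise.

The next lemma is a signed matrix form of familiar facts about Markov generators. Part (c) is an inequality of Stroock--Varopoulos type; compare \cite{Varopoulos}.

\begin{lemma}\label{lem:layers}
Let $P$ be doubly dominant.
\begin{enumerate}[\bf(a)]
\item $\phi_i^\top P\phi_j\ge0$ for all $i,j$.
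\item $\tilde x^\top Px\ge0$ for every $\tau$.
\item If $P$ is symmetric and $v=\sum_jc_jw_j\phi_j$ with $w_j\in\R$, then $v^\top Pv\le\sum_jc_jw_j^2\,\phi_j^\top Px$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le j$,
\[
\phi_i^\top P\phi_j=\sum_{r\le i}\Bigl(P_{rr}+\sum_{t\le j,\ t\ne r}\epsilon_r\epsilon_tP_{rt}\Bigr)\ge\sum_{r\le i}\Delta_r(P)\ge0 .
\]
For $i\ge j$, apply this to $P^\top$. This proves (a). Part (b) follows because $\tilde x$ is also a nonnegative combination of the $\phi_j$. For (c), expand $v^\top Pv=\sum_{i,j}c_ic_jw_iw_j\,\phi_i^\top P\phi_j$ and use (a), the inequality $w_iw_j\le\frac12(w_i^2+w_j^2)$, and symmetry.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By scaling we may take $\ell=1$. In this section and the next we write
\[
\alpha=2d-n\ge1,\qquad k=n-1-d\ge0,
\]
so that
\[
\alpha+k=d-1,\qquad\beta=\frac1d+\frac n{2d\alpha}=\frac1\alpha+\frac1{2d}.
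\]

We first subtract the all-ones matrix. Goldberg \cite[Section 6]{Goldberg} uses a strictly dominant auxiliary matrix in a similar way for Laplacians of dense regular graphs.

\begin{lemma}\label{lem:split}
The matrix $P=J-\alpha I-\ones\ones^\top$ is doubly dominant.
\end{lemma}

\begin{proof}
We have $|J_{ij}-1|=|J_{ij}|-1$ when $J_{ij}\ge1$, and $|J_{ij}-1|\le|J_{ij}|+1$ always. Hence $\sum_{j\ne i}|P_{ij}|\le J_{ii}-d+k=J_{ii}-\alpha-1=P_{ii}$. The same holds for columns.
\end{proof}

Fix $x$ with $|Jx|_\infty\le1$. After relabeling and a change of sign, $x_1=M:=|x|_\infty$. Let $A$ be a set of $d$ indices $j\ne1$ with $J_{1j}\ge1$, and let $B$ consist of the other $k$ indices different from $1$. Put
\[
y=-\frac1d\sum_{j\in A}x_j,\qquad s=-\sum_{j=1}^nx_j,\qquad q(t)=\alpha t^2-|t| .
\]
Dominance of the first row gives
\begin{equation}\label{eq:row}
1\ge(Jx)_1\ge\sum_{j\ne1}\bigl(|J_{1j}|M+J_{1j}x_j\bigr)\ge\sum_{j\in A}(M+x_j)=d(M-y).
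\end{equation}
Since $Jx=\alpha x-s\ones+Px$, Lemmas \ref{lem:layers}(b) and \ref{lem:split} give, for every truncation level,
\begin{equation}\label{eq:test}
\sum_j\bigl[\tilde x_j(\alpha x_j-s)-|\tilde x_j|\bigr]\le-\tilde x^\top Px\le0 .
\end{equation}
For $\tau=\infty$ this reads
\begin{equation}\label{eq:energy}
\sum_jq(x_j)+s^2\le-x^\top Px\le0 .
\end{equation}
Finally, $q(t)=q(c)+(2\alpha c-1)(|t|-c)+\alpha(|t|-c)^2$ for $c\ge0$. So for $c>1/(2\alpha)$ and either choice of sign,
\begin{equation}\label{eq:tangent}
q(t)\ge q(c)+(2\alpha c-1)(\pm t-c),
\end{equation}
with equality only if $\pm t=c$.

\begin{proposition}\label{prop:first}
We have $M\le\beta+\dfrac k{4n(d-1)}$. If $k=0$ and $M=\beta$, then $J=S$.
\end{proposition}

\begin{proof}
Assume $M\ge\beta$, and set
\[
w=M-\frac1d,\qquad z=M-\frac1{2(d-1)},\qquad\sigma=\alpha z-\frac12 .
\]
Since $d\ge2$, we have $z\ge w\ge n/(2d\alpha)>1/(2\alpha)$, and so $\sigma>0$. By \eqref{eq:row}, $y\ge w$. From $dw-M=(d-1)z-\frac12$ we get $\sigma=dw-M-kz$, and therefore
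\[
s-\sigma=d(y-w)-\sum_{j\in B}(x_j-z).
\]
In \eqref{eq:energy}, apply \eqref{eq:tangent} with $c=w$ and the minus sign on $A$, and with $c=z$ and the plus sign on $B$. Also use $s^2\ge\sigma^2+2\sigma(s-\sigma)$. The terms linear in $x_j-z$ cancel, because $2\alpha z-1=2\sigma$. What remains is
\[
0\ge q(M)+d\,q(w)+k\,q(z)+\sigma^2+d(y-w)(2\alpha w-1+2\sigma),
\]
and the last term is nonnegative. Using $\alpha+k=d-1$, we compute
\[
k\,q(z)+\sigma^2=(d-1)q(z)+\frac14=(d-1)q(M)-\alpha M+1-\frac k{4(d-1)} .
\]
Also $d\,q(M)-\alpha M+1=dw(\alpha M-1)$. Hence
\[
\frac k{4(d-1)}\ge dw(\alpha M+\alpha w-2)=2\alpha dw(M-\beta)\ge n(M-\beta),
\]
which is the stated bound.

If $k=0$ and $M=\beta$, all these inequalities are equalities. Thus $x_j=-w$ for $j\ne1$, and $x^\top Px=0$. In this case $P=J-S$ has nonnegative off-diagonal entries, so
\[
x^\top Px=\frac12\sum_{i\ne j}P_{ij}(x_i+x_j)^2+\frac12\sum_i\bigl(\Delta_i(P)+\Delta_i(P^\top)\bigr)x_i^2 .
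\]
No $x_i$ and no $x_i+x_j$ is zero, so $P=0$.
\end{proof}

For the second bound we use a finite truncation level.

\begin{proposition}\label{prop:second}
We have $M\le\beta+\dfrac{(n-d)^2}{4d^2\alpha}$.
\end{proposition}

\begin{proof}
Assume $M>\beta$, so that $y>n/(2d\alpha)$ by \eqref{eq:row}. We claim that
\begin{equation}\label{eq:srange}
0<s<\alpha y .
\end{equation}
Since $x_1=|x|_\infty$ and $P$ is dominant, $(Px)_1\ge0$. Thus $1\ge\alpha M-s$, and $s>\alpha\beta-1>0$. For the upper bound, apply \eqref{eq:tangent} in \eqref{eq:energy} with $c=y$, taking the minus sign on $A$ and the plus sign elsewhere. As $\sum_{j\notin A}x_j=dy-s$, this gives
\[
0\ge n\,q(y)+(2\alpha y-1)(\alpha y-s)+s^2=y(2d\alpha y-n)+(s-\alpha y)^2+(s-\alpha y).
\]
The first term on the right is positive, so $s<\alpha y$.

Now truncate at $\tau=s/\alpha$, and let $h(t)=\tilde t(\alpha t-s)-|\tilde t|$. Explicitly,
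\[
h(t)=\begin{cases}
st-\tau(s+1),&t\ge\tau,\\
q(t)-st,&|t|\le\tau,\\
-st+\tau(s-1),&t\le-\tau.
\end{cases}
\]
Let $\eta(s)=\max(2s-1,0)^2/(4s)$, which is nondecreasing for $s>0$. For all real $t$,
\begin{align}
h(t)&\ge st-\tau(s+1),\label{eq:h1}\\
h(t)&\ge-st+\tau(s-1)-\tau\eta(s).\label{eq:h2}
\end{align}
Both are clear for $|t|\ge\tau$. For $|t|\le\tau$, the two sides of \eqref{eq:h1} differ by $\alpha(t-\tau)^2+\tau-|t|\ge0$, while \eqref{eq:h2} says that $q(\tau)-q(t)\le\tau\eta(s)$. If $s\le\frac12$, the latter holds because $q$ decreases on $[0,\tau]$. If $s>\frac12$, it holds because $q\ge-1/(4\alpha)$ and $q(\tau)+1/(4\alpha)=\tau\eta(s)$.

Insert \eqref{eq:h2} for $j\in A$ and \eqref{eq:h1} for $j\notin A$ into \eqref{eq:test}. We obtain
\[
0\ge sdy+d\tau\bigl(s-1-\eta(s)\bigr)+s(dy-s)-(n-d)\tau(s+1)=\tau\bigl(2d\alpha y-n-d\eta(s)\bigr).
\]
Put $u=\alpha y>\frac12$ and $\theta=(n-d)/d$. By \eqref{eq:srange}, $\eta(s)\le\eta(u)=u-1+1/(4u)$. Therefore $u-1/(4u)\le\theta$, and
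\[
u\le\frac{\theta+\sqrt{1+\theta^2}}2\le\frac n{2d}+\frac{\theta^2}4 .
\]
By \eqref{eq:row}, $M\le1/d+u/\alpha\le\beta+\theta^2/(4\alpha)$.
\end{proof}

Together the two propositions give $\|J^{-1}\|_\infty\le\beta+\rho$. When $d=n-1$ we have $\rho=0$, and Proposition \ref{prop:first} shows that equality forces $J=S$. Conversely, $S$ maps $(\beta,\frac1d-\beta,\dots,\frac1d-\beta)^\top$ to $(1,-1,\dots,-1)^\top$, so $\|S^{-1}\|_\infty=\beta$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Extremal Graphs and Their Limits}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}, again with $\ell=1$. A loopless digraph is \emph{$r$-regular} if all in-degrees and out-degrees equal $r$. Circulants provide such a digraph on $m$ vertices for each $0\le r<m$, and it can be taken undirected when $rm$ is even. To \emph{join} two vertices is to add both arcs between them. For a $d$-regular digraph on $n$ vertices, the sum $Q$ of $dI$ and the adjacency matrix satisfies the hypotheses of Theorem \ref{thm:main}.

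\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Take an $\alpha$-regular digraph on a set $A$ of $d$ vertices, and join all of $A$ to an independent set of $n-d$ further vertices. The result is $d$-regular, and it can be taken undirected if $nd$ is even. Let $x$ equal $-n/(2d\alpha)$ on $A$ and $\beta$ elsewhere. Then $Qx$ equals $1$ off $A$, and it equals $(n-d)/d-n/d=-1$ on $A$. So $\Phi(n,d)\ge\|Q^{-1}\|_\infty\ge\beta$.

Since $k\le d-1$, we have $\rho\le(k+1)/(4nd)=(n-\alpha)/(8nd)$. Also $\beta=(n+2\alpha)/(2d\alpha)$. Hence
\[
\frac\rho\beta\le\frac{\alpha(n-\alpha)}{4n(n+2\alpha)}<\frac1{29},
\]
because the form $29\alpha^2-21\alpha n+4n^2$ is positive definite.
\end{proof}

For part (b) we let the weights on two bipartite subgraphs tend to infinity. Limits of this kind were introduced in \cite[Section 4]{HLW}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
The upper bound follows from Theorem \ref{thm:main}. For the lower bound, put $p=\lfloor k/2\rfloor$ and $N=\lceil\sqrt{kn}\,\rceil$, so that $k=o(N)$ and $N=o(n)$. Partition the vertices into $\{1\},B_0,B_1,A_0,A_1$, of sizes $1,\ p,\ k,\ d-p-N,\ N$. Build a digraph as follows.
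\begin{itemize}
\item Join every vertex of $A_0\cup A_1$ to every vertex outside $A_0\cup A_1$, and join all of $A_0$ to all of $A_1$.
\item Place an $(|A_i|-1-k)$-regular digraph on $A_i$, for $i=0,1$.
\item Make $\{1\}\cup B_0$ a clique, and place a $p$-regular digraph on $B_1$.
\end{itemize}
This digraph is $d$-regular, and it can be taken undirected if $k$ is even. Let $Q$ be its matrix. Let $R$ be the signless Laplacian of the union of the complete bipartite graphs on $(A_0,B_0)$ and $(A_1,B_1)$. Let $b$ equal $-1$ on $A_0\cup A_1$ and $1$ elsewhere.

Theorem \ref{thm:main} applies to $Q+tR$ for every $t\ge0$. So the vectors $(Q+tR)^{-1}b$ have a limit point $x$ as $t\to\infty$, and $|x|_\infty\le\Phi(n,d)=O(1/n)$. It satisfies $Rx=0$, and $v^\top Qx=v^\top b$ for all $v\in\ker R$. The first condition means that $x$ takes a value $M$ at vertex $1$, a value $f_i$ on $B_i$, and the value $-f_i$ on $A_i$. Write
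\[
\Sigma=|A_0|f_0+Nf_1,\qquad\Pi=M+pf_0+kf_1,\qquad s=\Sigma-\Pi .
\]
On $A_i$, the entries of $Qx$ equal $-(\alpha f_i+s)$. Taking $v$ to be the restriction of $b$ to $\{1\}$, to $A_1\cup B_1$ and to $A_0\cup B_0$, we get
\begin{align}
dM&=1+\Sigma-pf_0,\label{eq:E1}\\
N(\alpha f_1+s-1)&=k\bigl(1+\Sigma-(d+p)f_1\bigr),\label{eq:E2}\\
|A_0|(\alpha f_0+s-1)&=p\bigl(1+\Sigma-(d+p-1)f_0-M\bigr).\label{eq:E3}
\end{align}
Each vertex of $A_0\cup A_1$ has $\alpha-p$ in-neighbours on which $b$ has the same sign, and every other vertex has $p$. So $v=b$ gives $2(\alpha-p)\Sigma+2p\Pi=n$, that is,
\begin{equation}\label{eq:E4}
2\alpha\Sigma=n+2ps .
\end{equation}

Since $\Sigma=O(1)$ and $\Pi=O(k/n)$, equation \eqref{eq:E4} shows that $\Sigma$ and $s$ tend to $\frac12$. The right sides of \eqref{eq:E2} and \eqref{eq:E3} are $O(k)$, so $nf_0$ and $nf_1$ tend to $\frac12$. The right side of \eqref{eq:E2} is therefore $(1+o(1))k$. Dividing \eqref{eq:E2} by $N$ and \eqref{eq:E3} by $|A_0|$, and subtracting, we find
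\[
\alpha(f_1-f_0)=(1+o(1))\,k/N .
\]
Because $d-\alpha-k=1$, it follows that
\[
s-\alpha f_0=(N-k)(f_1-f_0)-(2p-1)f_0-M=(1+o(1))\frac k{2n}.
\]
Finally, \eqref{eq:E1} and \eqref{eq:E4} give
\[
2\alpha d(M-\beta)=2\alpha(\Sigma-pf_0)-n=2p(s-\alpha f_0)=(1+o(1))\frac{k^2}{2n}.
\]
Thus $\Phi(n,d)\ge M=\beta+(1+o(1))k^2/(4n^3)$.
\end{proof}

Part (c) compares the rows at the largest and smallest coordinates of $x$, in the spirit of the contraction arguments in \cite{CDS,Yan}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Let $|Jx|_\infty\le1$, with $x_1=M=|x|_\infty$ and $x_i=-L=\min_jx_j$. Let $u$ and $v$ be rows $1$ and $i$ of $J$, with their diagonal entries replaced by $0$. Row $1$ gives
\[
1\ge\sum_ju_j(M+x_j)\ge d(M-L).
\]
If $L\le0$, then $M\le1/d<\beta$. Otherwise row $i$ gives $1\ge\sum_jv_j(L-x_j)$. Add the two row inequalities, and use
\[
(u_j-v_j)x_j=(1-v_j)x_j-(1-u_j)x_j\ge-(1-v_j)L-(1-u_j)M .
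\]
The result is $2\ge(2|u|_1-n)M+(2|v|_1-n)L\ge\alpha(M+L)$. Hence $2M\le2/\alpha+1/d=2\beta$. The matrix $Q$ from part (a) attains the bound.
\end{proof}

\section{Comparison with the Spectral Norm}\label{sec:spectral}

Let $\gamma_j=\sqrt j-\sqrt{j-1}$. For $j\ge2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gamma}
\frac1{4j}\le\gamma_j^2=\Bigl(\int_{j-1}^j\frac{dt}{2\sqrt t}\Bigr)^2\le\frac14\log\frac j{j-1}.
\end{equation}
Both upper bounds in Theorem \ref{thm:spectral} come from one estimate.

\begin{proposition}\label{prop:top}
Let $J$ be symmetric and dominant with smallest eigenvalue $\lambda>0$, and let $|Jx|_\infty\le1$. For $1\le d\le n$, the average $T_d$ of the $d$ largest numbers $|x_i|$ satisfies
\[
\lambda T_d\le1+\sum_{j=d+1}^n\gamma_j^2\le1+\frac14\log\frac nd .
\]
\end{proposition}

\begin{proof}
Use the notation of Section \ref{sec:layers}, and set $w_j=1/\sqrt{\max(j,d)}$. Then
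\[
T_d=\sum_jc_j\frac{\min(j,d)}d=\sum_jc_j\,jw_j^2 .
\]
Let $v=\sum_jc_jw_j\phi_j$. Since $\phi_j^\top Jx\le|\phi_j|_1=j$, Lemma \ref{lem:layers}(c) yields $\lambda|v|_2^2\le v^\top Jv\le T_d$.

Define $f\in\R^n$ by $f_i=\epsilon_i/\sqrt d$ for $i\le d$ and $f_i=\epsilon_i\gamma_i$ for $i>d$. Then $f^\top\phi_j=jw_j$ for every $j$, so $f^\top v=T_d$. Consequently
\[
T_d^2\le|f|_2^2\,|v|_2^2\le|f|_2^2\,T_d/\lambda .
\]
As $|f|_2^2=1+\sum_{j>d}\gamma_j^2$, this is the first inequality. The second follows from \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
The bound in (a) is Proposition \ref{prop:top} with $d=1$. For (b), let $x_1=M=|x|_\infty$, and let $A$ be a set of $d$ indices $j\ne1$ with $|J_{1j}|\ge\ell$. As in \eqref{eq:row},
\[
1\ge\ell\sum_{j\in A}(M-|x_j|)\ge\ell d\,(M-T_d).
\]
So $M\le1/(\ell d)+T_d$, and Proposition \ref{prop:top} applies.

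We turn to the examples. Put $g_j=\gamma_j$ for $j\le n$ and $g_{n+1}=0$. This sequence is strictly decreasing, so $a_j=\sqrt j/(g_j-g_{j+1})$ is positive. Let $L_n$ be the symmetric dominant matrix with quadratic form $\sum_{j=1}^na_j(x_j-x_{j+1})^2$, where $x_{n+1}=0$. With $a_0=0$, it acts by
\[
(L_nx)_j=a_j(x_j-x_{j+1})-a_{j-1}(x_{j-1}-x_j).
\]
Hence $L_ng=g$. The off-diagonal entries of $L_n$ are nonpositive and $g$ is positive, so the smallest eigenvalue is $1$ by the Perron--Frobenius theorem. The vector $x_j=\sum_{i=j}^ni/a_i$ solves $L_nx=\ones$, and summation by parts gives
\[
x_1=\sum_{j=1}^n\sqrt j\,(g_j-g_{j+1})=\sum_{j=1}^n\gamma_j^2=C_n .
\]
So $L_n$ attains equality in (a). Conjugating by $\operatorname{diag}(1,-1,1,\dots)$ produces a nonnegative matrix with the same norms.

For (b), write $n=2dr$. Let $Q$ be the signless Laplacian of $K_{d,d}$, and let $\xi$ be its null vector with entries $\pm1$. The matrix
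\[
J=\lambda\,L_r\otimes I_{2d}+\ell\,I_r\otimes Q
\]
satisfies the hypotheses of (b) and has smallest eigenvalue $\lambda$. Since $J(x\otimes\xi)=\lambda(L_rx)\otimes\xi$, we have $\|J^{-1}\|_\infty\ge C_r/\lambda$. By \eqref{eq:gamma}, $C_r\ge1+\frac14\log\frac{r+1}2\ge1+\frac14\log\frac n{4d}$.
\end{proof}

\section{A Lower Bound for the Inverse}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It is enough to treat the first row. Set
\[
M=\frac{a+2m(n-1)}{a(a+mn)},\qquad y=\frac{a+2m}{a(a+mn)} .
\]
The formula $S(a,m)^{-1}=\frac1a\bigl(I-\frac m{a+mn}\ones\ones^\top\bigr)$ shows that $\|S(a,m)^{-1}\|_\infty=M$. Direct calculation gives $M>y$, $ay<1$, and
\begin{equation}\label{eq:My}
\delta M+(n-1)m(M-y)=1,\qquad m(M-y)-\delta y-2(n-2)my=-1 .
\end{equation}

Define $x_1=M$ and, for $j\ne1$,
\[
x_j=\min\Bigl\{0,\ \frac{m(M-y)}{J_{1j}}-M\Bigr\},
\]
where $x_j=0$ if $J_{1j}=0$. Then $-y\le x_j\le0$ and $0\le J_{1j}(M+x_j)\le m(M-y)$, with equality on the right whenever $x_j<0$. Let $b=Jx$. By \eqref{eq:My},
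\[
b_1=\Delta_1(J)M+\sum_{j\ne1}J_{1j}(M+x_j)\in[0,1].
\]
For $i\ne1$, symmetry gives
\[
b_i=J_{1i}(M+x_i)+\Delta_i(J)x_i+\sum_{j\ne1,i}J_{ij}(x_i+x_j)\le m(M-y)<1 .
\]
If $x_i<0$, then $b_i\ge m(M-y)-\delta y-2(n-2)my=-1$. If $x_i=0$, then $b_i\ge-(n-2)my\ge-ay>-1$. Thus $|b|_\infty\le1$, and
\begin{equation}\label{eq:rowsum}
M=\sum_j(J^{-1})_{1j}b_j\le\sum_j\bigl|(J^{-1})_{1j}\bigr| .
\end{equation}

Suppose that equality holds in \eqref{eq:rowsum}. Then $|b_j|=1$ whenever $(J^{-1})_{1j}\ne0$. The matrix $J$ is positive definite, so $(J^{-1})_{11}>0$ and $b_1=1$. This forces $\Delta_1(J)=\delta$ and $J_{1j}(M+x_j)=m(M-y)$ for all $j\ne1$. In particular $J_{1j}>0$, so $(J^{-1})_{1i}\ne0$ for some $i\ne1$, and then $b_i=-1$. Equality in the lower bound for $b_i$ requires $J_{ij}(x_i+x_j)=-2my$ for all $j\ne1,i$. As $n\ge3$, we get $x_j=-y$, and hence $J_{1j}=m$, for every $j\ne1$. So the first rows of $J$ and $S(a,m)$ agree. If $\|J^{-1}\|_\infty=M$, this reasoning applies to every row, and $J=S(a,m)$.
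\end{proof}

\section{Open Problems}\label{sec:open}

Theorem \ref{thm:sharp} confines $\Phi(n,d)$ to a short interval and shows that it can exceed $\beta$.

\begin{problem}
Determine $\Phi(n,d)$ for $n/2<d<n-1$. For which pairs $(n,d)$ is it equal to $\beta$?
\end{problem}

Our proof of Theorem \ref{thm:spectral} uses symmetry through Lemma \ref{lem:layers}(c).

\begin{problem}
Find the largest value of $\|J^{-1}\|_\infty/\|J^{-1}\|_2$ over invertible doubly dominant $n\times n$ matrices.
\end{problem}

\end{document}
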